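\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{A polynomial bound for forcing $k$ equal degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph on two or more vertices always has a repeated degree, but it may have no degree that occurs three times.
Caro, Shapira and Yuster proved that $k$ equal degrees can be forced in any large graph by deleting a bounded number $C(k)$ of vertices.
They showed that $\Omega(k\log k)\le C(k)\le (8k)^k$ and raised the problem of closing this exponential gap.
We prove that $C(k)$ grows polynomially: $\Omega(k^2)\le C(k)\le k^{O(1)}$.
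In contrast, the edge-weighted version of their theorem requires exponentially many deletions as soon as three weights are allowed.

The upper bound rests on a Ramsey-type theorem which finds a polynomially large, well-conditioned set of rows in a $0/1$ matrix.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $rep(G)$ for the {\em repetition number} of $G$, the largest number of vertices that share a degree.
There are arbitrarily large graphs with $rep(G)=2$, and Caro, Shapira and Yuster \cite{CSY} asked how many vertex deletions it takes to raise this number to $k$.
Let $C(k)$ be the smallest $C$ for which every $n$-vertex graph has an induced subgraph $H$ on at least $n-C$ vertices with $rep(H)\ge\min\{k,n-C\}$.
Define $C(k,r)$ in the same way for complete graphs with edge weights in $\{0,\ldots,r\}$, the degree of a vertex being the total weight of its edges. Thus $C(k)=C(k,1)$.

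The main theorem of \cite{CSY} says that $C(k,r)$ is finite. Its proof gives $C(k,r)\le 2^{O(k\log k)}$ for fixed $r$, and $C(k)\le(8k)^k$.
The same paper shows that $C(k)=\Omega(k\log k)$.
Since then, Liu and Zeng \cite{LZ3} have shown that $C(3)=3$, and the variant in which the repeated degree is the maximum degree, or close to it, has been treated in \cite{GP,LZ}.
We know of no published improvement to the order of growth of the general upper bound. Our main result replaces it by a polynomial.

\begin{theorem}\label{t:main}
There is an absolute constant $c$ such that $C(k)\le k^c$ for all $k$.
\end{theorem}

The theorem has content even if the number of deletions is not limited.
Caro and Yuster \cite{CY} defined $g(k)$ as the least integer such that every graph on more than $g(k)$ vertices has an induced subgraph with repetition number at least $k$.
They proved that $g(k)=\Omega(k^{3/2}/\sqrt{\log k})$, while their upper bound was the exponential one given by Ramsey's theorem.
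Since $g(k)<C(k)+k$, their lower bound applies to $C(k)$, and our upper bound applies to $g(k)$.

We also improve the lower bound on $C(k)$, and show that Theorem \ref{t:main} does not extend to any $r\ge2$.

\begin{theorem}\label{t:lower}
We have $C(k)\ge(1/64-o(1))k^2$. For all $r\ge2$ and $k\ge12$ we have $C(k,r)>r^{\lfloor k/4\rfloor-2}$.
\end{theorem}

\begin{corollary}
$C(k,1)=k^{\Theta(1)}$, whereas $2^{\Omega(k)}\le C(k,r)\le2^{O(k\log k)}$ for every fixed $r\ge2$.
\end{corollary}

Our constant $c$ is very large, and we do not determine the correct exponent. It remains open whether $C(k)=k^{2+o(1)}$.

The proof in \cite{CSY} fixes $k$ vertices first and then equates their degrees by a zero-sum theorem.
Such an approach must cope with the worst $0/1$ matrices of order $k$, whose inverses have entries of size $k^{\Omega(k)}$ \cite{AV}.
We start with polynomially many vertices and search among them for a well-conditioned subset.
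For a positive integer $\lambda$, call a $0/1$ matrix {\em $\lambda$-robust} if its rows stay linearly independent over $\mathbb R$ after any $\lambda$ columns are deleted, and for any two distinct rows $i,j$ at least $\lambda$ columns have $1$ in row $i$ and $0$ in row $j$.

\begin{theorem}\label{t:tool}
There are $\eps\in(0,1)$ and a positive integer $b$ such that every $\lambda$-robust matrix $A$ with $n$ rows and column set $V$ has a set $K$ of at least $n^\eps$ rows with the following property.
For every $d\in\mathbb R^K$ with $\|d\|_\infty\le\lambda n^{-b}$ there is $u\in[0,1]^V$ with $\|u\|_1\le\lambda$ such that $(Au)_i-d_i$ has the same value for all $i\in K$.
\end{theorem}

We prove Theorem \ref{t:tool} in Section \ref{s:tool} and deduce Theorem \ref{t:main} in Section \ref{s:main}.
The constructions for Theorem \ref{t:lower} appear in Section \ref{s:lower}.

\section{Proof of Theorem \ref{t:tool}}\label{s:tool}

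The plan is to find, for some $t\ge2$, a family of $t$ blocks of $n/t^{O(1)}$ rows that can be shifted freely against each other, and then to apply induction inside the blocks.
Recursions of this shape are familiar from the Erd\H{o}s--Hajnal problem \cite{CSSS,Tomon}.
Here the columns used for one block may disturb the others.
To limit this, we pass to random sub-blocks on which a given column is very likely to be constant, in the spirit of the low-crossing structures of Chazelle and Welzl \cite{CW}.

We shall need fractions of columns. Replace each column of $A$ by an interval of length $1$, call the points of these intervals {\em columns}, and let $\mu$ be Lebesgue measure.
Row $i$ becomes a $0/1$ function $x_i$, constant on each of the original intervals.
All sets of columns are finite unions of half-open intervals. To {\em thin} a set by a factor $q$ is to keep a $1/q$ fraction of it in each original interval.
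A column $v$ {\em splits} a set $B$ of rows if $x_i(v)$ is not constant on $B$. For a set $Y$ of columns, put $\rho_Y(i,j)=\int_Y|x_i-x_j|\,d\mu$.

A set of rows is {\em $\sigma$-independent on} a set $\Omega$ of columns if it is linearly independent on $\Omega\setminus E$ whenever $\mu(E)\le\sigma$.
It is {\em $\sigma$-robust on} $\Omega$ if, in addition, $\mu\{v\in\Omega:x_i(v)=1,\ x_j(v)=0\}\ge\sigma$ for any two distinct rows $i,j$ in it.
Call $y\in\mathbb R^K$ {\em balanced} if $\sum_iy_i=0$, and write
$$
x_y=\sum_{i\in K}y_ix_i,\qquad p_X(y)=\int_X\max\{x_y,0\}\,d\mu\;.
$$
We say that $X$ {\em $\sigma$-controls} $K$ if $p_X(y)\ge\sigma\|y\|_1$ for all balanced $y\in\mathbb R^K$.
Modulo constant vectors, $p_X$ is the support function of the compact convex set of all vectors $(\int_Xux_i\,d\mu)_{i\in K}$ with $0\le u\le1$.
So it suffices to find $K$ with $|K|\ge n^\eps$ and a set $X$ with $\mu(X)\le\lambda$ that $\lambda n^{-b}$-controls $K$.

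The first lemma is a form of the standard maximum volume argument (see, e.g., \cite{AK}).

\begin{lemma}\label{l:base}
Let $(z_i)_{i\in Z}$ be a finite family in a Euclidean space and let $\beta>0$. There is $J\subseteq Z$, called a {\em $\beta$-base}, such that each $z_j$ with $j\in J$ has distance at least $\beta$ from the span of the other vectors of $J$, and each $z_i$ with $i\in Z$ is within distance $\beta$ of some $\sum_{j\in J}\alpha_jz_j$ with all $|\alpha_j|\le1$.
\end{lemma}

\begin{proof}
Choose $J$ to maximize $\beta^{-|J|}$ times the volume of the parallelepiped spanned by its vectors, the empty set having volume $1$.
Comparison with $J\setminus\{j\}$ gives the first property.
Comparison with $J\cup\{i\}$ shows that $z_i$ is within $\beta$ of its projection $\sum\alpha_jz_j$ on the span.
Exchanging $j$ for $i$ multiplies the volume by at least $|\alpha_j|$, so $|\alpha_j|\le1$.
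\end{proof}

We next handle rows whose mutual distances are roughly equal. Fix a sufficiently large absolute constant $t_0\in\mathbb N$.

\begin{lemma}\label{l:star}
Let $t\ge t_0$ be an integer, and let $R$ be a set of $t^{220}$ rows that is $\sigma$-independent on $\Omega$.
Suppose that $Y\subseteq\Omega$ and $\Delta\ge\sigma>0$ satisfy $\Delta\le\rho_Y(i,j)\le t\Delta$ for all distinct $i,j\in R$.
Then there is $X\subseteq\Omega$ with $\mu(X)\le\sigma$ such that $X\cup Y$ $\sigma t^{-250}$-controls some $t$ rows of $R$.
\end{lemma}

\begin{proof}
Suppose not. Then the following holds for every $X\subseteq\Omega$ with $\mu(X)\le\sigma$.
\begin{itemize}
\item[$(*)$] Let $\nu\le\nu'\le2\mu/\sigma$ be measures on $X\cup Y$, let $x_0$ be a row or the zero function, and let $\beta\ge t^{-53}$.
If $Z\subseteq R$ and the numbers $\int x_i\,d\nu'$, $i\in Z$, lie in an interval of length $\beta^2/t^2$, then every $\beta$-base of $(x_i-x_0)_{i\in Z}$ in $L^2(\nu)$ has fewer than $t$ elements.
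\end{itemize}
Indeed, let $K$ consist of $t$ elements of such a base, and let $y\in\mathbb R^K$ be balanced with $\|y\|_1=1$.
The norm of $x_y$ in $L^2(\nu)$ is at least $\beta/t$, and $|x_y|\le1$. Hence $\int|x_y|\,d\nu'\ge\beta^2/t^2$, whereas $|\int x_y\,d\nu'|\le\beta^2/(2t^2)$.
This gives $p_{X\cup Y}(y)\ge\sigma\beta^2/(8t^2)$, so $K$ satisfies the lemma.

\medskip\noindent{\em Step 1: a random function that separates rows.}
Let $\nu_0=\mu|_Y/\Delta$. The numbers $\int x_i\,d\nu_0$ differ by at most $t$, so on some set $R_1\subseteq R$ of $n=t^{216}$ rows they lie in an interval of length $1/(16t^2)$.
Fix a row $x_0$ and put $z_i=x_i-x_0$. By $(*)$, the family $(z_i)_{i\in R_1}$ has a $\frac14$-base $J$ in $L^2(\nu_0)$ with $|J|<t$.
For distinct $i,j\in R_1$, the vector $w=x_i-x_j$ satisfies $\|w\|\ge1$ and
$$
\|w\|^2\le2\sum_{l\in J}|\langle z_l,w\rangle|+\tfrac12\|w\|\;.
$$
Thus $|\langle z_l,w\rangle|\ge1/(4t)$ for some $l\in J$. Take independent uniform $\xi_l\in[0,1]$ and put
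$$
h=\frac12+\frac1{2t}\sum_{l\in J}\xi_lz_l,\qquad g(i)=\int hx_i\,d\nu_0\;.
$$
Then $0\le h\le1$. For distinct $i,j\in R_1$, the random variable $g(i)-g(j)$ lies in $[-t,t]$ and has density at most $8t^2$.

\medskip\noindent{\em Step 2: most rows are close to a subspace of small dimension.}
Build $X$ in batches. While $\mu(X)<\sigma$, there are $n$ original intervals that meet $\Omega\setminus X$ and whose columns are linearly independent on $R_1$.
Move equal amounts of these from $\Omega\setminus X$ to $X$, until one is exhausted or $\mu(X)=\sigma$.
At the end $\nu=\mu|_X/\sigma$ is a probability measure, and norms now refer to $L^2(\nu)$.
A set $F\subseteq X$ with $\nu(F)\ge0.7$ meets at least $0.7n$ intervals of some batch. Hence
\begin{equation}\label{e:rank}
\text{any $n/2$ or more rows of $R_1$ have rank at least $n/5$ on such a set $F$.}
\end{equation}

Let $f(i)=\int x_i\,d\nu$, $\beta=t^{-53}$ and $\ell=\beta^2/t^2$, so that $n=\ell^{-2}$.
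Take independent copies $g_1,g_2$ of $g$, and let $\mathcal P$ and $\mathcal Q$ partition $R_1$ according to the values of $\lfloor(f+g_1)/\ell\rfloor$ and $\lfloor(f+g_2)/\ell\rfloor$.
Each has at most $2t/\ell$ parts. Call the sets $P\cap Q$, with $P\in\mathcal P$ and $Q\in\mathcal Q$, {\em cells}.
Two distinct rows share a cell with probability at most $(16t^2\ell)^2$. So we may fix $g_1,g_2$ with
\begin{equation}\label{e:cells}
\sum_{P,Q}|P\cap Q|^2\le n+256t^4\ell^2n^2\le257t^4n\;.
\end{equation}
For each $Z\subseteq R_1$ fix a $\beta$-base $J(Z)$ of $(x_i)_{i\in Z}$.
By $(*)$ with $\nu'=\nu+h\nu_0$, we have $|J(Z)|<t$ whenever $Z$ lies within a part of $\mathcal P$ or of $\mathcal Q$.

We now use a sampling argument like that of Clarkson \cite{Cl}.
Select each part of $\mathcal P$ independently with probability $\pi=t^7\ell$, and let $U$ be the span of the bases of the selected parts. Then $\E\dim U\le2t^9$.
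For $Q\in\mathcal Q$, let $Q^*$ consist of the rows of $Q$ in selected parts. Call the cell $P\cap Q$ {\em bad} if $J(Q^*\cup(P\cap Q))$ meets $P$.
This event is independent of whether $P$ is selected, and if $P$ is selected it says that $J(Q^*)$ meets $P$.
Therefore $\pi\sum_P\Pr[P\cap Q\text{ is bad}]\le t$, and the expected number of bad cells is at most $(2t/\ell)(t/\pi)=2n/t^5$.

Fix a selection with $\dim U\le m:=t^{10}$ and at most $6n/t^5$ bad cells.
By (\ref{e:cells}) and the Cauchy--Schwarz inequality, bad cells contain at most $n/10$ rows. Let $R_2$ consist of the other rows of $R_1$.
Each of them is within $\beta$ of a combination, with coefficients in $[-1,1]$, of fewer than $t$ rows of selected parts, and each of those is within $\beta$ of $U$.
Writing $\hat x$ for the projection of $x$ on $U$ and $e_i=x_i-\hat x_i$, we get $\|e_i\|\le t\beta$ for $i\in R_2$.

\medskip\noindent{\em Step 3: the errors $e_i$ give control.}
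Let $\kappa$ be the sum of the squares of the functions in an orthonormal basis of $U$. Call $v\in X$ {\em typical} if
$$
\kappa(v)\le10m\qquad\text{and}\qquad\sum_{i\in R_2}e_i(v)^2\le10t^2\beta^2n\;.
$$
Typical columns have $\nu$-measure at least $0.8$, and at a typical column $|\hat x(v)|\le\sqrt{10m}\,\|x\|$ for every $x$.
Let $\theta=t^{-21}$, and let $F_i$ be the set of typical columns at which $|e_i|\ge\theta$.

Fewer than $n/2$ rows $i\in R_2$ have $\nu(F_i)<1/(10n)$. For otherwise we remove their sets $F_i$ from the typical columns and apply (\ref{e:rank}).
We find a nonsingular $0/1$ matrix of order $2m$ that is entrywise within $\theta$ of a matrix of rank at most $m$.
Its singular values are at most $2m$, and $m$ of them are at most $2m\theta$. So its determinant has absolute value at most $(4m^2\theta)^m<1$, which is impossible.

Consequently there are a sign $\varsigma$ and $n/5$ rows $i\in R_2$ for which $\varsigma e_i\ge\theta$ on a set of typical columns of $\nu$-measure at least $1/(20n)$.
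Let $\nu_i$ be $\nu$ conditioned on this set. Put $\eta=t^{-56}$, and among these rows take a set $R_3$ of at least $\eta n/5$ on which $f$ varies by at most $\eta$.
The numbers $b_{ij}=\int e_j\,d\nu_i$ satisfy $\varsigma b_{ii}\ge\theta$ and $\sum_{j\in R_3}b_{ij}^2\le10t^2\beta^2n$.
For a random $t$-set $K\subseteq R_3$, the sum of $b_{ij}^2$ over distinct $i,j\in K$ thus has expectation at most $100t^4\beta^2/\eta=100t^{-46}$.
Fix $K$ with $|b_{ij}|\le10t^{-23}$ for all distinct $i,j\in K$.

Let $y\in\mathbb R^K$ be balanced with $\|y\|_1=1$. If $\|x_y\|^2\ge\eta$, then $\int|x_y|\,d\nu\ge\eta$ and $|\int x_y\,d\nu|\le\eta/2$, so $p_X(y)\ge\sigma\eta/4$.
Otherwise choose $i\in K$ with $\varsigma y_i\ge1/(2t)$. Then
$$
\int x_y\,d\nu_i=\sum_{j\in K}y_jb_{ij}+\int\hat x_y\,d\nu_i\ge\frac{\theta}{2t}-10t^{-23}-\sqrt{10m\eta}\ge t^{-23},
$$
so $p_X(y)\ge\sigma t^{-23}/(20n)$. In both cases $p_X(y)\ge\sigma t^{-250}$, contrary to our supposition.
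\end{proof}

The next lemma supplies the blocks for the induction. A {\em transversal} of a family of blocks consists of one row from each.

\begin{lemma}\label{l:blocks}
There is a positive integer $a$ with the following property. Let $S$ be a set of $n\ge2$ rows that is $\lambda$-robust on $\Omega$.
Then there are an integer $t\ge2$, disjoint nonempty sets $B_1,\ldots,B_t\subseteq S$, and $X_0\subseteq\Omega$ with $\mu(X_0)\le\lambda/2$, such that:
\begin{itemize}
\item[(i)] $X_0$ $\lambda t^{-a}$-controls every transversal of $B_1,\ldots,B_t$.
\item[(ii)] For every integer $s\ge t^a$ and every $i$, there are $E_i\subseteq\Omega$ with $\mu(E_i)\le\lambda/s$ and a random set $B_i'\subseteq B_i$ of size $\lceil n/s^a\rceil$ such that each column of $\Omega\setminus E_i$ splits $B_i'$ with probability at most $1/s$.
\end{itemize}
\end{lemma}

\begin{proof}
All columns are taken from $\Omega$, and all implied constants are absolute. Put $a_0=10^5$.
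For an integer $q\ge t_0$, a {\em $q$-star} is a triple $(B,Y,\Delta)$, with $B\subseteq S$, such that
$$
|B|\ge n/q^{a_0},\qquad\mu(Y)\le\lambda,\qquad\Delta\ge\lambda/q^{a_0},\qquad\rho_Y(i,j)\le q\Delta\ \text{ for all }i,j\in B,
$$
and for every $i\in B$ at most $|B|/q^{221}$ rows $j\in B$ have $\rho_Y(i,j)<2\Delta$.
As $j=i$ is counted, $q^{221}\le n$. Let $q_0$ be the largest $q$ for which a $q$-star exists, or $q_0=t_0$ if there is none.
In the four claims below, $s$ is any integer greater than $q_0$.

\begin{claim}\label{c:sparse}
Let $B\subseteq S$ with $|B|\ge n/s^{a_0-2}$, and let $x_0$ be a row or one of the constants $0,1$.
Let $Y$ be a set of columns, of any measure, at each of which at most $|B|/s^{300}$ rows of $B$ differ from $x_0$.
Then, after columns of measure at most $2\lambda/s$ are removed from $Y$, at least half of the rows of $B$ agree with $x_0$ throughout $Y$.
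\end{claim}

We discard rows and columns in stages $q=s,s^2,s^4,\ldots$.
At the start of stage $q$, at most $|B|/q^{300}$ remaining rows differ from $x_0$ at each remaining column.
Call a remaining column {\em heavy} if this number currently exceeds $|B|/q^{600}$. The {\em load} of row $i$ on a set $W$ is $\int_W|x_i-x_0|\,d\mu$.

While the heavy columns have measure more than $\lambda/q$, choose a set $W$ of them of measure $\lambda/q$, and discard the rows whose load on $W$ is at least $\lambda/(2q^{601})$.
The loads on $W$ sum to more than $\lambda|B|/q^{601}$ and none exceeds $\lambda/q$, so each round discards at least $|B|/(2q^{600})$ rows.
Hence the union $Z$ of the sets $W$ of this stage has measure at most $2q^{599}\lambda$.

Suppose that the stage discards more than $|B|/q$ rows. Their loads on $Z$ fall into $O(\log q)\le q$ dyadic ranges.
So a set $B^*$ of at least $|B|/q^2$ of them have loads in $[4\Delta,8\Delta]$, for some $\Delta\ge\lambda/(8q^{601})$. On $B^*$ we have $\rho_Z\le16\Delta$.
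If $i,j\in B^*$ and $\rho_Z(i,j)<2\Delta$, then $x_j\ne x_0$ on at least half of the part of $Z$ where $x_i\ne x_0$.
For a given $i$ there are thus at most $2|B|/q^{300}\le|B^*|/q^{221}$ such $j$.
Thinning $Z$ by $q^{600}$, and dividing $\Delta$ accordingly, produces a $q$-star. This contradicts $q>q_0$.

So the stage discards at most $|B|/q$ rows. We end it by discarding the columns that are still heavy, whose measure is at most $\lambda/q$.
Stop once $q^{300}>|B|$. As $\sum_q1/q\le2/s\le1/2$, the claim follows.

\begin{claim}\label{c:pure}
If $B\subseteq S$, $|B|\ge n/s$ and $\mu(Y)\le\lambda$, then there is $B'\subseteq B$ with $|B'|\ge n/s^{O(1)}$ such that the columns of $Y$ that split $B'$ have measure at most $\lambda/s$.
\end{claim}

It is enough to obtain $3\lambda/s$, since we may then replace $s$ by $3s$. Let $q=s^{302}$.
The triple $(B,Y,\lambda/q)$ is not a $q$-star. So there are a row $x_0$ and a set $B_0\subseteq B$ of more than $|B|/q^{221}\ge n/s^{a_0-2}$ rows within $\rho_Y$-distance $2\lambda/q$ of $x_0$.
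The columns of $Y$ at which more than $|B_0|/s^{300}$ rows of $B_0$ differ from $x_0$ have measure at most $2\lambda/s^2$.
Apply Claim \ref{c:sparse} to $B_0$ and the rest of $Y$.

\begin{claim}\label{c:random}
If $B\subseteq S$ and $|B|\ge n/s$, then there are a set $E$ with $\mu(E)\le\lambda/s$ and a random set $B'\subseteq B$, always of size at least $n/s^{O(1)}$, such that each column outside $E$ splits $B'$ with probability at most $1/s$.
\end{claim}

The measure of the columns of $Y$ that split a set $B'$ is a linear function of the measures of $Y$ in the original intervals.
By Claim \ref{c:pure} for $s^2$ and the minimax theorem, there is a random $B'$ of the required size for which this measure has expectation at most $\lambda/s^2$ whenever $\mu(Y)\le\lambda$.
Let $E$ consist of the columns that split $B'$ with probability more than $1/s$. It can have no subset $Y$ of measure $\lambda/s$, which proves the claim.

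\begin{claim}\label{c:cut}
Let $B^0,B^1\subseteq S$ be disjoint sets of size at least $n/s$, and let $\mu(E)\le\lambda/4$.
There are sets $D^e\subseteq B^e$ of size at least $n/s^{O(1)}$, and a set of columns outside $E$, of measure at least $\lambda/s^{O(1)}$, on which all rows of $D^0$ are $0$ and all rows of $D^1$ are $1$.
\end{claim}

Let $\eta=s^{-300}$, and for $e=0,1$ let $Y_e$ consist of the columns at which at most $\eta|B^e|$ rows of $B^e$ equal $e$.
By Claim \ref{c:sparse} with $x_0=1-e$, some row $i_e\in B^e$ equals $e$ only on a part of $Y_e$ of measure at most $2\lambda/s$.
By robustness, the set where $x_{i_1}=1$ and $x_{i_0}=0$ has measure at least $\lambda$. It therefore contains a set $Y$ of measure $\lambda/2$ disjoint from $E\cup Y_0\cup Y_1$.

By averaging, at least $\eta|B^1|/2$ rows of $B^1$ equal $1$ on at least an $\eta/2$ fraction of $Y$.
Among these, Claim \ref{c:pure}, applied with a fixed power of $s$, finds a set $D^1$ of size at least $n/s^{O(1)}$ that is split by at most an $\eta/4$ fraction of $Y$.
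So all rows of $D^1$ equal $1$ on some $Y'\subseteq Y$ with $\mu(Y')\ge\eta\mu(Y)/4$.
The same argument for $B^0$, $Y'$ and the value $0$ completes the proof of the claim.

\medskip
By Claim \ref{c:random}, property (ii) holds, for large $a$, as soon as the blocks have size at least $n/t^{O(1)}$ and $q_0\le t^{O(1)}$. It remains to find such blocks satisfying (i).

Suppose first that there is no star, so that $q_0=t_0$. Divide $S$ into two sets of size at least $n/3$.
Apply Claim \ref{c:cut} to them, and then to the resulting subsets with their roles reversed, each time with a constant $s$.
We obtain blocks $B_1,B_2$ of size at least $n/O(1)$ on which each of the patterns $(1,0)$ and $(0,1)$ is shown by columns of measure at least $\lambda/O(1)$.
Keeping measure at most $\lambda/4$ of each kind gives (i) with $t=2$.

Now suppose that $(B,Y,\Delta)$ is a $t$-star with $t=q_0$, and let $N=2t^{220}$.
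We choose $D_1,\ldots,D_N\subseteq B$ and rows $i_j\in D_j$ in turn.
At step $j$, at least half of the rows of $B$ have $\rho_Y$-distance at least $2\Delta$ from each of $i_1,\ldots,i_{j-1}$.
Among them, Claim \ref{c:pure} finds a set $D_j$ of size at least $n/t^{O(1)}$ that is split by a part of $Y$ of measure at most $\Delta/N$.
Let $Y'$ consist of the columns of $Y$ that split no $D_j$. Rows from different sets $D_j$ have $\rho_{Y'}$-distance in $[\Delta,t\Delta]$; in particular, these sets are disjoint.

It suffices to find $N/2$ blocks of size at least $n/t^{O(1)}$, lying in different sets $D_j$, such that a transversal is $\sigma$-independent on the set $\Omega'$ of columns that split no block, with $\sigma\ge\lambda/t^{O(1)}$.
Indeed, we may assume $\sigma\le\min\{\Delta,\lambda\}$ and apply Lemma \ref{l:star} to this transversal and $Y'\subseteq\Omega'$.
This gives a subset of $\Omega'$ of measure at most $2\lambda$ that $\sigma t^{-250}$-controls one, and hence every, transversal of some $t$ of the blocks. Thinning it by $4$ gives $X_0$.

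Apply Claim \ref{c:random} to each $D_j$, with $s\ge4N^2$ a suitable fixed power of $t$.
Choose the resulting sets $D_j'$ independently, and let $E$ be the union of the exceptional sets, so that $\mu(E)\le\lambda/4$.
If some $D_j'$ can have fewer than two rows, then $n\le t^{O(1)}$. In this case single rows serve as blocks, as $S$ is $\lambda$-independent.

Otherwise, divide each $D_j'$ into two almost equal parts and apply Claim \ref{c:cut}.
We get sets $D_j^0,D_j^1\subseteq D_j'$ of size at least $n/t^{O(1)}$, and a set $X_j$ disjoint from $E$ on which the rows of $D_j^e$ equal $e$.
We may take all $X_j$ to have the same measure $\sigma'\ge\lambda/t^{O(1)}$, and let $X_j$ depend only on $D_j'$.
The expected fraction of $X_j$ that splits some $D_l'$ with $l\ne j$ is at most $N/s$.
By Markov's inequality we can fix an outcome in which this fraction is at most $1/2$ for every $j$.

Pick a row $x_j^e$ from each $D_j^e$, and restrict these $2N$ rows to the columns that split none of the sets $D_j^e$.
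Put $\sigma=\sigma'/(5N)$. As long as removing a set of measure at most $\sigma$ lowers their rank, remove it. In total we remove less than $\sigma'/2$.
So for every $j$ a column survives at which $x_j^1-x_j^0=1$ and $x_l^1-x_l^0=0$ for all $l\ne j$.
The final rank is thus at least $N$. A row basis is then $\sigma$-independent, and it contains $N/2$ rows from different sets $D_j$. Their sets $D_j^e$ are the required blocks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tool}]
A {\em scheme} is a triple $(K,X,W)$, where $K$ is a nonempty set of rows, $X\subseteq W$ are sets of columns, and $X$ $\sigma$-controls $K$ for some $\sigma>0$.
The columns of $W\setminus X$ are set aside and will never be used.
The {\em cost} $c(v)$ of a column is $0$ if $v\in W\setminus X$. Otherwise it is the least $c\ge0$ such that $|x_y(v)|\le c\,p_X(y)$ for all balanced $y\in\mathbb R^K$.
A column that does not split $K$ has cost $0$.

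Let $a$ be given by Lemma \ref{l:blocks}, and put $L=a+3$, $b=L+1$ and $\eps=1/(4aL^2)$. We prove the following stronger statement, for all real $\lambda>0$, by induction on $n$.
\begin{quote}
If a set $S$ of $n$ rows is $\lambda$-robust on $\Omega$, then there is a random scheme $(K,X,W)$, with $K\subseteq S$ and $W\subseteq\Omega$, in which always $\mu(W)\le\lambda$, the set $X$ $\lambda n^{-b}$-controls $K$, and $T:=(|K|/n^\eps)^L\ge1$. Moreover, $\E[c(v)/T]\le1/\lambda$ for every $v\in\Omega$.
\end{quote}
For $n=1$ take $(S,\emptyset,\emptyset)$. For $n\ge2$ apply Lemma \ref{l:blocks}, with $s=t^{4L}$ in (ii). Put $\lambda'=\lambda/t^L$ and $n'=\lceil n/s^a\rceil$.
Then $n'\le n/t$, because the blocks are disjoint, and $(n/n')^{\eps L}\le t$.

For each $i$, choose $B_i'$ as in (ii). It is $\lambda'$-robust on $\Omega\setminus E_i$, so we may draw a scheme for it from the induction hypothesis.
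Add $E_i$ to its third component, and call the result $(K_i,X_i,W_i)$. Let $c_i$ be its cost, and let $T_i=(|K_i|/(n')^\eps)^L\ge1$.
We have $\mu(W_i)\le2\lambda'$. Since $\lambda'(n')^{-b}\ge2\lambda n^{-b}$, the set $X_i$ $2\lambda n^{-b}$-controls $K_i$.
Also, $c_i(v)=0$ unless $v$ lies outside $E_i$ and splits $B_i'$. Hence
\begin{equation}\label{e:cost}
\E[c_i(v)/T_i]\le\frac1{s\lambda'}=\frac{t^{-3L}}{\lambda}\qquad\text{for all }v\in\Omega\;.
\end{equation}

Suppose that $\Pr[T_i>t]\ge1/2$ for some $i$. Then we use the $i$th scheme alone, conditioned on this event.
It has $T\ge T_i/t\ge1$, and (\ref{e:cost}) gives $\E[c(v)/T]\le2t^{1-3L}/\lambda\le1/\lambda$, as needed.

Otherwise, draw the $t$ schemes independently, the $i$th conditioned on $T_i\le t$. Now $\E c_i(v)\le2t^{1-3L}/\lambda$.
Let $K_0$ be a transversal of $K_1,\ldots,K_t$ and let $W_0=X_0$.
By (i), $(K_0,X_0,W_0)$ is a scheme with cost $c_0\le t^a/\lambda$, and $X_0$ $2\lambda n^{-b}$-controls $K_0$. For $0\le i\le t$ put
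$$
O_i=\bigcup_{0\le j\le t,\ j\ne i}W_j,\qquad\gamma_i=\int_{O_i}c_i\,d\mu,\qquad X_i^*=X_i\setminus O_i\;.
$$
Let $K$, $X$ and $W$ be the unions of the sets $K_i$, $X_i^*$ and $W_i$, respectively. Then $\mu(W)\le\lambda/2+2t\lambda'\le\lambda$.
We have $\gamma_0\le2t\lambda't^a/\lambda\le1/2$. For $i\ge1$, the set $O_i$ is independent of $c_i$, so $\E\gamma_i\le2t^{1-3L}$.
Hence, with probability at least $1/2$, all $\gamma_i$ are at most $1/2$. We condition on this event.

Every balanced $y\in\mathbb R^K$ can be written as $y^0+\cdots+y^t$, with $y^i$ balanced and supported on $K_i$.
On $X_j^*$ we use the bound $\max\{x_y,0\}\ge\max\{x_{y^j},0\}-\sum_{i\ne j}|x_{y^i}|$.
For a fixed $i$, the set $X_i\setminus X_i^*$ and the sets $X_j^*$, $j\ne i$, are disjoint subsets of $O_i$ that avoid $W_i\setminus X_i$. It follows that
$$
p_X(y)\ge\sum_{i=0}^t(1-\gamma_i)\,p_{X_i}(y^i)\ge\frac12\sum_{i=0}^tp_{X_i}(y^i)\ge\lambda n^{-b}\|y\|_1\;.
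$$
So $X$ controls $K$ as required. A column outside $W\setminus X$ lies in none of the sets $W_i\setminus X_i$, so the same inequality gives $c\le2\sum_{i=0}^tc_i$.
Allowing a factor $2$ for the last conditioning, we get
$$
\E c(v)\le\frac{2t^a+8t^{2-3L}}{\lambda}\le\frac{t^{L-1}}{\lambda}\;.
$$
Finally, $|K|\ge t(n')^\eps$, so $T\ge t^{L-1}$. This completes the induction.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

From now on columns are again the ordinary columns of a matrix, and $k\ge2$. Put $s(k)=\lceil(36k^2)^{1/\eps}\rceil$.
We need three short lemmas. The first deals with high rank, the second with low rank, and the third separates the two cases.

\begin{lemma}\label{l:round}
A $\lambda$-robust matrix $A$ with $s=s(k)$ rows has a set $K$ of rows with the following property.
For every $d\in\mathbb Z^K$ with $\|d\|_\infty\le\lambda s^{-b}$, there is a set $Z$ of at most $\lambda+37k^2$ columns such that $k$ of the numbers $\sum_{v\in Z}A_{iv}-d_i$, $i\in K$, are equal.
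\end{lemma}

\begin{proof}
Let $K$ consist of $m=36k^2$ of the rows given by Theorem \ref{t:tool}, and take the vector $u$ for $d$.
Passing to a vertex of the polytope of vectors in $[0,1]^V$ with the same sum and the same values $(Au)_i$, $i\in K$, we may assume that at most $m+1$ coordinates of $u$ are fractional.
Round these to $0$ or $1$ independently, preserving their means. In some outcome the squares of the changes in $(Au)_i$, $i\in K$, sum to at most $m(m+1)/4\le m^2/2$.
Then at least $18k^2$ rows change by at most $6k$. On these rows the integers in question take at most $12k+1$ values.
\end{proof}

\begin{lemma}\label{l:mod}
If an integer matrix has rank at most $s$ and $q$ is a prime, then all its row sums can be made divisible by $q$ by deleting at most $sq$ columns.
\end{lemma}

\begin{proof}
Modulo $q$, the columns span a space of dimension at most $s$.
By a theorem of Olson \cite{Ol}, every sequence of more than $s(q-1)$ elements of $\mathbb Z_q^s$ has a nonempty subsequence with sum zero.
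So a maximal set of columns with sum zero modulo $q$ omits at most $s(q-1)$ columns.
\end{proof}

\begin{lemma}\label{l:stable}
Let $s,\lambda$ be positive integers. In any matrix, either some $s$ rows stay linearly independent after any $\lambda$ columns are deleted, or the rank can be made less than $s$ by deleting at most $\lambda M$ columns, where $M$ is the number of rows.
\end{lemma}

\begin{proof}
While some set of at most $\lambda$ columns lowers the rank when deleted, delete it. This happens at most $M$ times. If the final rank is at least $s$, take $s$ rows from a row basis of what remains.
\end{proof}

We first bound $g(k)$. This bound will play the part that Ramsey's theorem plays in \cite{CSY}.

\begin{prop}\label{p:g}
$g(k)\le k^{O(1)}$.
\end{prop}

\begin{proof}
Let $s=s(k)$, $\lambda=s^{b+1}$ and $M=22ks^2$. Let $G$ be a graph with vertex set $V$, adjacency matrix $A$, and $n\ge M^4(\lambda+M)$ vertices.
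We may assume that $G$ has no clique or independent set of size $k$.
For each $2s$-set $I\subseteq V$, apply Lemma \ref{l:stable} to the submatrix $A_{I,V\setminus I}$. Let $E_I$ be the set of deleted columns if the second alternative holds, and $E_I=\emptyset$ otherwise.
There is an $M$-set $R\subseteq V$ such that:
\begin{itemize}
\item[(a)] for distinct $i,j\in R$, if $N(i)\setminus N[j]$ meets $R$, then it has at least $\lambda+M$ vertices;
\item[(b)] $|E_I\cap R|<s$ for every $2s$-set $I\subseteq R$.
\end{itemize}
Indeed, for a random $R$, (a) fails with probability at most $M^3(\lambda+M)/n\le1/M$, and (b) fails with probability at most $M^{2s}(2s\lambda M/n)^s\le(2s/M)^s$.

For $i,j\in R$ write $i\preceq j$ if $N(i)\cap R\subseteq N[j]$. This relation is transitive; it is the vicinal preorder of $G[R]$ (see \cite{FH}).
There is no chain $i_1\preceq\cdots\preceq i_{2k}$ of distinct vertices. For if $i_ki_{k+1}$ were an edge, the last $k$ vertices would form a clique, and otherwise the first $k$ would be independent.
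So there is an antichain $S\subseteq R$ with $|S|\ge M/(2k)=11s^2$.
By (a), for any distinct $i,j\in S$, at least $\lambda$ vertices outside $R$ are adjacent to $i$ and not to $j$.

Suppose that $A_{I,J}$ is nonsingular for some disjoint $2s$-sets $I,J\subseteq S$. By (b), the matrix $A_{I,J\setminus E_I}$ has rank more than $s$.
So the first alternative of Lemma \ref{l:stable} holds for $I$, and some $s$ rows of $A_{I,V\setminus I}$ form a $\lambda$-robust matrix.
Apply Lemma \ref{l:round}, with $-d_i$ equal to the degree of $i$ in $G[K]$. Then $rep(G[K\cup Z])\ge k$.

Otherwise, take a largest nonsingular submatrix $A_{I,J}$, possibly empty, with $I,J\subseteq S$ disjoint. Its order is less than $2s$. Put $S'=S\setminus(I\cup J)$ and
$$
P=A_{S',J}\,A_{I,J}^{-1}\,A_{I,S'}\;.
$$
Then $P$ has rank less than $2s$, and by maximality $P_{ij}=A_{ij}$ for all distinct $i,j\in S'$.
The matrix with entries $P_{ij}^2-P_{ij}$ is therefore diagonal, and its rank is at most $4s^2+2s$.
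So $P_{ii}\in\{0,1\}$ for at least $7s^2-6s\ge32sk$ vertices $i\in S'$.
Choose a prime $q\in[4k,8k]$, restrict $P$ to $4sq$ of these vertices, and apply Lemma \ref{l:mod}.
The surviving columns form a set of at least $2sq$ vertices. In the subgraph they induce, vertex $i$ has degree congruent to $-P_{ii}$ modulo $q$ and less than $4sq$.
Only $8s$ degrees are possible, so one of them occurs at least $q/4\ge k$ times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Put $F=g(k)+1$, $s=s(F)$, $M=(s+1)F$ and $\lambda=3Ms^b$. By Proposition \ref{p:g}, all of these are at most $k^{O(1)}$.
Let $G$ have $n$ vertices; we may assume that $n\ge M$. Its degrees are covered by $\lceil n/(2M)\rceil\le n/M$ intervals of $2M$ integers.
So there is a set $S$ of $M$ vertices whose degrees differ by less than $2M$.
Let $A$ be the adjacency matrix between $S$ (the rows) and $V(G)\setminus S$ (the columns). Its row sums differ by less than $3M$.

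We claim that $F$ row sums can be made equal by deleting $k^{O(1)}$ columns. Apply Lemma \ref{l:stable} with $2\lambda+3M$ in place of $\lambda$.
In the first alternative, any two of the $s$ rows differ in more than $2\lambda+3M$ columns. As their sums are within $3M$, these rows form a $\lambda$-robust matrix.
Apply Lemma \ref{l:round} with $F$ in place of $k$, taking $d_i$ to be the $i$th row sum minus the smallest row sum. Deleting $Z$ proves the claim.

In the second alternative, delete at most $(2\lambda+3M)M$ columns to make the rank less than $s$.
The row sums now differ by less than $D=3M+(2\lambda+3M)M$. Apply Lemma \ref{l:mod} with a prime $q\in[D,2D]$.
After at most $sq$ more deletions, the row sums are multiples of $q$ that differ by less than $(s+1)q$. So $M/(s+1)=F$ of them are equal, and the claim holds again.

Delete from $G$ the vertices corresponding to the deleted columns. Now $F$ vertices of $S$ have equally many neighbors outside $S$.
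Since $F>g(k)$, some subset $S'$ of these induces a graph with repetition number at least $k$.
Deleting $S\setminus S'$ leaves a graph with $k$ equal degrees, and we have deleted $k^{O(1)}$ vertices in all.
\end{proof}

\section{Lower bounds for $C(k)$ and $C(k,r)$}\label{s:lower}

As in \cite{CSY}, we blow up a graph with repetition number $2$ in order to keep the degrees of different blocks apart.
We then attach a matrix to each block, sharing the column vertices cyclically between the blocks. In this way the number of columns does not matter.

\begin{lemma}\label{l:transfer}
Let $A$ be a matrix with $M$ rows and entries in $\{0,\ldots,r\}$, whose row sums differ by at most $rM$.
Suppose that no $\ell$ row sums can be made equal by deleting at most $M$ columns. Then $C(4\ell,r)>M$.
\end{lemma}

\begin{proof}
Number the columns $1,\ldots,w$, denote the row sums by $d_1,\ldots,d_M$, and take $N>w+4\ell+M$.
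For $e\in\{0,1\}$ and $1\le i\le N$, let the block $B_{e,i}$ consist of one vertex for each row of $A$ and a special vertex $z_{e,i}$.
Give weight $r$ to all edges between $B_{0,i}$ and $B_{1,j}$ when $i+j>N$.
Give weight $A_{xv}$ to the edge between row vertex $x$ of $B_{e,i}$ and $z_{e,i+v}$, with $i+v$ taken modulo $N$. All other edges have weight $0$.
Row vertex $x$ of $B_{e,i}$ then has degree $r(M+1)i+d_x$, and $z_{e,i}$ has degree $r(M+1)i+\sum_xd_x$.

Delete at most $M$ vertices, and consider a set of vertices of equal degree. Each degree has dropped by at most $rM$.
So the set has at most two special vertices. Its row vertices come from at most two consecutive values of $i$, and thus from at most four blocks.
By hypothesis, each block contributes at most $\ell-1$ row vertices. The set therefore has fewer than $4\ell$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
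Let $r=1$ first. Take $M=h^2$ rows, indexed by pairs $(i,j)$ with $1\le i,j\le h$.
For each pair $(i,j)$ take $h$ identical columns, with ones exactly in the rows $(i,j')$ with $j'\ge j$. Row $(i,j)$ has sum $hj$.
To equate $m$ rows with first coordinate $i$, we must delete at least $(m-1)h$ of the columns with first coordinate $i$.
So $h^2$ deletions equate at most $2h$ rows, and Lemma \ref{l:transfer} gives $C(8h+4)>h^2$.

Now let $r\ge2$, $\ell\ge3$ and $M=r^{\ell-2}$. For $1\le j\le M$, a column of {\em type $j$} has $0$ in the rows before row $j$, has $r$ in row $j$, and has $r-1$ in the later rows.
Take $w_j$ columns of type $j$, where $w_M=1$ and $w_j=rw_{j+1}+1$. The row sums satisfy $d_{j+1}-d_j=rw_{j+1}-w_j=-1$.
Suppose that we delete $u_j$ columns of type $j$ for each $j$, and that rows $i<j$ then have equal sums. Comparing their losses, we get
$$
-1\ge d_j-d_i=(r-1)\sum_{i\le l<j}u_l+ru_j-ru_i\ge ru_j-u_i\;.
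$$
Thus $u_i\ge ru_j+1$. If $\ell$ rows have equal sums, the first of them has $u_i\ge1+r+\cdots+r^{\ell-2}>M$.
Lemma \ref{l:transfer} gives $C(4\ell,r)>r^{\ell-2}$. Both assertions follow, since $C(k,r)$ is nondecreasing in $k$.
\end{proof}

\end{document}
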